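\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newcommand{\bv}[1]{\boldsymbol{#1}}
\newcommand{\R}{\mathbf R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cG}{\mathcal G}
\newcommand{\cD}{\mathcal D}
\newcommand{\vk}{\varkappa}
\newcommand{\p}{\partial}
\DeclareMathOperator{\tr}{tr}

\title{The Kowalevski gyrostat in two constant fields\\ and the Clebsch top with a spin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Komarov and Tsiganov identified the Kowalevski gyrostat in one field
with the Clebsch system. We construct such a correspondence for the
gyrostat in two constant fields, which has three degrees of freedom.
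An explicit rational map takes it, without change of time, to the
Clebsch top coupled to a spin whose length is the gyrostatic momentum.
All three integrals and all three commuting flows are identified. The
inverse map is given explicitly and is unique up to a reflection. As
consequences we obtain a Lax matrix for the gyrostat and show that a
quartic polynomial in momenta and fields, with the fields counted
twice, solves the Krichever--Novikov equation.
\end{abstract}

\noindent PACS numbers: 02.30.Ik, 45.20.Jj, 45.40.Cc

\section{Introduction}

The Kowalevski top \cite{kow} stays integrable after adding a rotor
\cite{yeh,kom} and a second constant field \cite{bog,yeh,RS}. Complete
integrability of the resulting system follows from the Lax
representation of Reyman and Semenov-Tian-Shansky \cite{RS,brs}. The
second field destroys the axial symmetry, so in general the system has
three degrees of freedom and cannot be reduced by symmetry. Its
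critical subsystems were described by Kharlamov \cite{khar}.

In one field a rational change of variables leads to a system with
quadratic integrals. The top was mapped in this way to the Neumann
system by Haine and Horozov \cite{HH}, and to the Schottky--Manakov top
by Adler and van Moerbeke \cite{avm}; for the top on $so(4)$ see
\cite{kk}. Komarov and Tsiganov \cite{KT,KT2} included the rotor and
arrived at the Clebsch system, with a matrix depending on the integrals
of the gyrostat. Theirs is the closest earlier result. Later work gave
quadratures for these two systems \cite{MS,FMS} and described the
invariant tori in the symmetric, reducible case of two fields
\cite{FGN}. These results concern two degrees of freedom. To our
knowledge, no explicit map of this kind has been given for the general
problem in two fields, even without the rotor.

Here we construct one. The image of the two-field gyrostat is the system
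\begin{equation}\label{Cl}
\dot{\bv p}=\bv p\times\bv l,\qquad
\dot{\bv l}=-\bv p\times\R^{T}(\R\bv p-\bv s),\qquad
\dot{\bv s}=\bv s\times\R\bv p
\end{equation}
with a constant matrix $\R$. At $\bv s=0$ it is the Clebsch system.
Proposition~\ref{map} gives the map for arbitrary fields, gyrostatic
momentum and values of the integrals. Propositions~\ref{inv} and
\ref{dense} give its inverse and its image. For real fields the
inversion excludes only the symmetric case of orthogonal fields of equal
strength. Proposition~\ref{flows} identifies the commuting flows.

\section{The Kowalevski gyrostat in two fields}

The phase space $M=\mathbb C^9$ has coordinates $\bv J,\bv x,\bv y$ with
nonzero brackets
\[
\{J_i,J_j\}=\varepsilon_{ijk}J_k,\qquad
\{J_i,x_j\}=\varepsilon_{ijk}x_k,\qquad
\{J_i,y_j\}=\varepsilon_{ijk}y_k .
\]
The Casimir functions are
\[
A=\bv x^2+\bv y^2,\qquad C=(\bv x+i\bv y)^2,\qquad
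\tilde C=(\bv x-i\bv y)^2,
\]
and we put $D=(\bv x\times\bv y)^2=(A^2-C\tilde C)/4$. The evolution is
$\dot F=\{H,F\}$, where
\[
H=\tfrac12\,(J_1^2+J_2^2+2J_3^2-2\lambda J_3)+x_1+y_2 .
\]
The gyrostat of \cite{KT} is the case $\bv y=0$. For any function $I$ we
write $\p_IF=-i\{I,F\}$, and a prime stands for $\p_H=-i\,d/dt$.

We use the complex coordinates of \cite{khar}, in the notation
\begin{gather*}
z_{1,2}=J_1\pm iJ_2,\qquad \gamma_{1,2}=x_3\pm iy_3,\\
\alpha_{1,2}=x_1-y_2\pm i(x_2+y_1),\qquad
\beta_{1,2}=x_1+y_2\mp i(x_2-y_1).
\end{gather*}
Put $m=J_3-\lambda$, $\omega=2J_3-\lambda$ and $\xi_j=z_j^2-2\alpha_j$.
Then
\begin{gather*}
H=\tfrac12z_1z_2+mJ_3+\tfrac12(\beta_1+\beta_2),\\
A=\tfrac12(\alpha_1\alpha_2+\beta_1\beta_2)+\gamma_1\gamma_2,\qquad
C=\alpha_1\beta_1+\gamma_1^2,\qquad
\tilde C=\alpha_2\beta_2+\gamma_2^2 .
\end{gather*}
The equations of motion are $\omega'=\beta_2-\beta_1$ and
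\begin{equation}\label{eqm}
\begin{aligned}
z_1'&=\gamma_1-mz_1,&\alpha_1'&=z_1\gamma_1-\omega\alpha_1,&
\beta_1'&=\omega\beta_1-z_2\gamma_1,&2\gamma_1'&=z_2\alpha_1-z_1\beta_1,\\
z_2'&=mz_2-\gamma_2,&\alpha_2'&=\omega\alpha_2-z_2\gamma_2,&
\beta_2'&=z_1\gamma_2-\omega\beta_2,&2\gamma_2'&=z_2\beta_2-z_1\alpha_2 .
\end{aligned}
\end{equation}
In particular $\xi_2'=\omega\xi_2-\lambda z_2^2$. By \cite{RS,brs}, the
functions $H$ and
\begin{align*}
K&=\xi_1\xi_2+4\lambda\,(mz_1z_2-\gamma_1z_2-\gamma_2z_1),\\
G&=(\bv J,\bv x)^2+(\bv J,\bv y)^2+2m\,(\bv J,\bv x\times\bv y)
+\tfrac12\bigl(A(\beta_1+\beta_2)-C\alpha_2-\tilde C\alpha_1\bigr)
\end{align*}
are pairwise in involution. Our propositions use no other external
result.

The kernel of the $5\times5$ Lax matrix of \cite{RS} is built from the
vector
\[
(\bv x-\mu\bv e_1)\times(\bv y-\mu\bv e_2)-\mu m\bv J
\]
and the scalars $(\bv J,\bv x-\mu\bv e_1)$, $(\bv J,\bv y-\mu\bv e_2)$.
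In complex coordinates these give five polynomials in $\mu$:
\begin{equation}\label{five}
\begin{aligned}
a&=\tfrac12(z_1\beta_1+z_2\alpha_1)+J_3\gamma_1-\mu z_1,&
b&=\tfrac12(\alpha_2\gamma_1-\beta_1\gamma_2)+\mu(\gamma_2-mz_2),\\
\tilde a&=\tfrac12(z_1\alpha_2+z_2\beta_2)+J_3\gamma_2-\mu z_2,&
c&=\tfrac12(\alpha_1\gamma_2-\beta_2\gamma_1)+\mu(\gamma_1-mz_1),\\
v&=\mu^2-(H-\tfrac12z_1z_2)\mu
+\tfrac14(\beta_1\beta_2-\alpha_1\alpha_2).
\end{aligned}
\end{equation}
Substitution shows that, identically in $\mu$,
\begin{align}
\alpha_1b+(\beta_1-2\mu)c+2\gamma_1v+2\mu ma&=0,\label{I}\\
2z_2v-2J_3b-(\beta_1-2\mu)\tilde a+\alpha_2a&=0,\label{II}\\
z_1b-z_2c-\gamma_1\tilde a+\gamma_2a&=0.\label{III}
\end{align}
From (\ref{eqm}) we obtain
\begin{equation}\label{lin}
\begin{gathered}
a'=-c,\qquad \tilde a'=b,\qquad 2v'=z_2c-z_1b,\\
b'=\omega b-z_2v-\mu\tilde a,\qquad c'=-\omega c+z_1v+\mu a .
\end{gathered}
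\end{equation}
Hence $P(\mu)=v^2+bc-\mu a\tilde a$ is conserved. Its expansion is
\begin{equation}\label{P}
P(\mu)=(\mu^2-H\mu)^2+\vk\mu^2-G\mu+D,\qquad \vk=A-K/4 .
\end{equation}

\section{Variables of Kowalevski type}

In two fields the part of Kowalevski's variable $z_2$ is played by
\begin{equation}\label{f}
f=2v(0)+z_2a(0)=2(x_1y_2-x_2y_1)+(J_1-iJ_2)\,(\bv J,\bv x+i\bv y),
\end{equation}
and the part of her biquadratic polynomial by
\begin{equation}\label{R}
R(\mu,\nu)=P(\mu)-\Bigl(\mu^2-H\mu+\frac\nu2\Bigr)^2
=(\vk-\nu)\mu^2+(H\nu-G)\mu+D-\frac{\nu^2}4 .
\end{equation}
Put
\begin{equation}\label{ud}
u=v+\tfrac12z_2a=\mu^2-H\mu+\tfrac12f,\qquad
d=\mu\tilde a+z_2v+\tfrac14z_2^2a .
\end{equation}
The columns $Y=(a,b)^T$ and $X=(c,d)^T$ have degree at most one in
$\mu$. Let $\wedge$ denote the determinant of two columns, and let a
subscript $\mu$ or $\nu$ denote a derivative. The definition of $P$,
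equations (\ref{lin}) and $z_2'=-b_\mu$ give
\begin{equation}\label{k}
X\wedge Y=R(\mu,f),\qquad k:=f'=-z_1b-b_\mu a=Y_\mu\wedge Y .
\end{equation}
We work on the open set $k\ne0$. It is nonempty, since
$k=(mz_2-x_3)(\bv J,\bv x)$ at $\bv y=0$.

As is customary (cf.\ \cite{MS}), we identify a polynomial
$U=U^{(0)}+U^{(1)}\mu+U^{(2)}\mu^2$ with the vector
\begin{equation}\label{vec}
\bv U=\bigl(U^{(0)}-U^{(2)},\ i(U^{(0)}+U^{(2)}),\ U^{(1)}\bigr).
\end{equation}
The scalar product becomes $(U,V)$ and the cross product becomes
$i[U,V]$, where
\[
(U,V)=U^{(1)}V^{(1)}-2U^{(0)}V^{(2)}-2U^{(2)}V^{(0)},\qquad
[U,V]=UV_\mu-U_\mu V .
\]
Both are invariant under shifts of $\mu$, and
\begin{equation}\label{eval}
(U,(\mu-\mu_0)^2)=-2U(\mu_0),\qquad (U,1)=-2U^{(2)} .
\end{equation}
The same conventions apply to polynomials in $\nu$.

To a $2\times2$ matrix $E$ independent of $\mu$ we assign
$\widehat E=k^{-1}\,Y\wedge EY$. The matrix is determined by
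$\widehat E$ and $\tr E$, and
\begin{equation}\label{hat}
\begin{gathered}
\widehat{[E,F]}=[\widehat E,\widehat F],\qquad
(\widehat E,\widehat E)=(\tr E)^2-4\det E,\\
EY=-\widehat EY_\mu+\tfrac12(\widehat E_\mu+\tr E)\,Y,\qquad
Y\wedge EY_\mu=\tfrac12k\,(\widehat E_\mu-\tr E).
\end{gathered}
\end{equation}
These rules are checked in the basis where $Y=(\mu,1)^T$, so that
$\widehat E=E_{21}\mu^2+(E_{22}-E_{11})\mu-E_{12}$. In particular
$(\widehat E,\widehat F)=2\tr EF$ if $\tr E=0$.

The new variables are $f$, $k$ and
\begin{equation}\label{new}
\tau=\frac{f''}{f'},\qquad \beta=\beta_1,\qquad
s(\mu)=-\frac{a\,(4\lambda b+\xi_2a)}{4k}.
\end{equation}
We also use the abbreviations
\begin{equation}\label{abbr}
\begin{gathered}
\Phi=k^{-1}R(\mu,f),\qquad q=\Phi-s,\qquad \eta=q_\mu-\tau,\\
L=\beta\Phi-2\mu q+u\eta=\beta\Phi-\tau u-Hq+[u,q],\qquad
N=\tfrac14k^2\eta^2-\beta kL .
\end{gathered}
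\end{equation}

\begin{prop}\label{vars}
The following identities hold:
\begin{gather}
(s,s)=\lambda^2,\qquad (q,q)=\tau^2+2\beta,\label{alg}\\
s'=[s,\Phi],\qquad \tau'=H-\beta-(\Phi,q),\label{dyn}\\
(s,L+\tfrac12k)=\tfrac14K,\qquad N=Cb^2.\label{KC}
\end{gather}
\end{prop}

\begin{proof}
Let $\nabla=\p_H-\Omega$, where
\[
\Omega=\begin{pmatrix}-\omega/2&0\\ z_2^2/4&\omega/2\end{pmatrix},\qquad
\text{and let}\qquad
S=\begin{pmatrix}\lambda/2&0\\-\xi_2/4&-\lambda/2\end{pmatrix}.
\]
Then $s=\widehat S$, so $(s,s)=\lambda^2$. The equation for $\xi_2$ says
that $S'=[\Omega,S]$, and (\ref{lin}) becomes
\begin{equation}\label{nabla}
\nabla Y=\tfrac12\omega Y-X,\qquad
\nabla X=(\mu-\tfrac12z_1z_2)Y-uY_\mu-\tfrac12\omega X .
\end{equation}
Since $k\neq0$, there is a unique matrix $\Gamma$ independent of $\mu$
with $\nabla Y=\Gamma Y$. By (\ref{k}), $\widehat\Gamma=\Phi$ and
$\tr\Gamma=\tau$. Differentiating $s=k^{-1}Y\wedge SY$ gives
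$s'=\widehat{[S,\Gamma]}=[s,\Phi]$.

The matrix $T=\Gamma-S$ has $\widehat T=q$ and $\tr T=\tau$. By
(\ref{II}),
\begin{equation}\label{T}
TY=\binom{ma-c}{\frac14\xi_2a+J_3b-d}
=\binom{ma-c}{-\frac12\beta\tilde a},\qquad
TY_\mu=\binom{-\gamma_1}{\frac12\beta z_2}.
\end{equation}
Relation (\ref{III}) is equivalent to
\begin{equation}\label{k2}
z_2(ma-c)-\gamma_1\tilde a=k .
\end{equation}
Thus $TY_\mu\wedge TY=-\beta k/2$, that is $\det T=-\beta/2$. This
proves (\ref{alg}).

Next, (\ref{nabla}) gives $\nabla^2Y=(w-\mu)Y+uY_\mu$ with
\[
w=\tfrac12\omega'+\tfrac14\omega^2+\tfrac12z_1z_2
=H+\tfrac14\lambda^2-\beta .
\]
Differentiating $k=Y_\mu\wedge Y$ twice, we get
$k''/k=2w-H+2\det\Gamma$. Therefore
\[
\tau'=H+\tfrac12\lambda^2-2\beta-\tfrac12\tau^2-\tfrac12(\Phi,\Phi).
\]
Eliminating $\tau^2$ by (\ref{alg}) completes the proof of (\ref{dyn}).

Finally, $\mu Y-uY_\mu$ is linear in $\mu$, so the formula
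\begin{equation}\label{Ldef}
\Lambda Y=\beta\,\Gamma Y-2\mu\,TY+2u\,TY_\mu
\end{equation}
defines a matrix $\Lambda$, and $\widehat\Lambda=L$ by (\ref{hat}). Using
(\ref{I}) in the first row and the definition of $d$ in the second, we
find
\begin{equation}\label{Lam}
\Lambda=\frac{\beta\omega}2+
\begin{pmatrix}-\gamma_1z_2&\alpha_1\\ \beta z_2^2/4&0\end{pmatrix}.
\end{equation}
Hence
\begin{equation}\label{kL}
kL=\tfrac14\beta z_2^2a^2+\gamma_1z_2ab-\alpha_1b^2,\qquad
\tfrac12k\eta=Y\wedge TY_\mu=\tfrac12\beta z_2a+\gamma_1b,
\end{equation}
and $N=(\alpha_1\beta+\gamma_1^2)b^2=Cb^2$. Moreover
\[
(s,L)=2\tr S\Lambda=-\lambda\gamma_1z_2-\tfrac12\alpha_1\xi_2,\qquad
(s,\tfrac12k)=\tfrac14z_1^2\xi_2-\lambda z_1(\gamma_2-mz_2).
\]
The sum of these two expressions is $K/4$.
\end{proof}

\section{The gyrostat and the Clebsch top with a spin}

Let $\mathcal M=e(3)^*\oplus so(3)^*$, with nonzero brackets
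\[
\{l_i,l_j\}=\varepsilon_{ijk}l_k,\qquad
\{l_i,p_j\}=\varepsilon_{ijk}p_k,\qquad
\{s_i,s_j\}=\varepsilon_{ijk}s_k .
\]
Its Casimir functions are $\bv p^2$, $(\bv p,\bv l)$ and $\bv s^2$. For a
constant matrix $\R$ put $\bv q=\R\bv p-\bv s$. Let $\R^\vee$ be the
cofactor matrix, so that $\R\bv U\times\R\bv V=\R^\vee(\bv U\times\bv V)$.
System (\ref{Cl}) has the Hamiltonian
\[
\cH=\tfrac12\,(\bv l^2-\bv q^2)
\]
and two further quadratic integrals
\begin{align*}
\cK&=(\bv s,\R\bv l-\R^\vee\bv p),\\
\cG&=(\R\bv l)^2+(\R^T\bv q)^2+2(\bv q,\R^\vee\bv l)
-\tr(\R^T\R)\,\bv q^2 .
\end{align*}
Indeed, the vector $\bv h=\R\bv l-\R^\vee\bv p$ satisfies
$\dot{\bv h}=\bv h\times\R\bv p+\R^\vee\bv p\times\bv s$, whence
$\dot\cK=0$. For $\cG$ we use
\begin{equation}\label{lq}
\dot{\bv l}=-\bv p\times\R^T\bv q,\qquad
\dot{\bv q}=\R(\bv p\times\bv l)+\bv q\times\R\bv p .
\end{equation}
These equations are linear in $\bv p$, and two rotations make a generic
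$\R$ diagonal. So it suffices to take
$\R=\operatorname{diag}(r_1,r_2,r_3)$ and $\bv p=\bv e_1$. Then
$\dot{\bv l}=(0,r_3q_3,-r_2q_2)$ and
$\dot{\bv q}=(0,r_1q_3-r_2l_3,r_3l_2-r_1q_2)$, and the coefficients of
$l_2l_3$, $l_2q_3$, $l_3q_2$, $q_2q_3$ in $\dot\cG$ cancel.

\begin{rem}
At $\bv s=0$ equations (\ref{Cl}) are the Clebsch equations of \cite{KT}
with the matrix $\mathbf Q=-\R^T\R$. Interacting tops of this type go
back to \cite{RS86}; see also \cite{skr}. We claim no novelty for the
system itself.
\end{rem}

\subsection{Mapping of the gyrostat flow onto the flow of the top with a spin}

Regard $p,l$ as quadratic polynomials in $\nu$, and $s,q$ as quadratic
polynomials in $\mu$. Define $\R$ by $(\R V)(\mu)=(R(\mu,\cdot),V)$,
with $R$ from (\ref{R}). In the coordinates (\ref{vec}),
\begin{equation}\label{Rmat}
\R=\begin{pmatrix}
\frac14+D-\vk&-i\bigl(\frac14-D+\vk\bigr)&1\\[1mm]
i\bigl(\frac14+D+\vk\bigr)&\frac14-D-\vk&-i\\[1mm]
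-G&-iG&H\end{pmatrix}.
\end{equation}
For the moment let $H,\vk,G,D$ be arbitrary constants. A point of
$\mathcal M$ with $(p,p)=0$, $(p,l)=1$ and $\deg p=2$ can be written
uniquely as
\begin{equation}\label{pl}
p=-\frac{\delta^2}{2k},\qquad
l=k+\tau\delta+\frac{H-\beta}{2k}\,\delta^2,\qquad \delta=\nu-f .
\end{equation}
This defines functions $f,k,\tau,\beta$ of such a point. We put
$u=\mu^2-H\mu+f/2$ and define $\Phi,\eta,L,N$ by (\ref{abbr}). Since
$R=k\Phi-u\delta-\delta^2/4$, we have
\begin{equation}\label{table}
\begin{gathered}
\R1=\tfrac12,\qquad \R\delta=-u,\qquad \R\delta^2=-2k\Phi,\\
\R^\vee1=-\tfrac12[1,u],\qquad \R^\vee\delta=-\tfrac12k[1,\Phi],\qquad
\R^\vee\delta^2=2k[u,\Phi],\\
\R^TV=k(\Phi,V)-(u,V)\,\delta-\tfrac14(1,V)\,\delta^2 .
\end{gathered}
\end{equation}
In particular $\R p=\Phi$, so the two definitions of $q$ agree.

\begin{lem}\label{ints}
Put $\cD=\cG+2H\cK+H^2(s,s)$. At a point of the form {\rm(\ref{pl})},
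\[
2(\cH+H)=\tau^2+2\beta-(q,q),\qquad \cK=(s,L+\tfrac12k)-H(s,s).
\]
If $\cH=-H$, then also $(N,N)=\beta^2k^2\,\cD$.
\end{lem}

\begin{proof}
The first formula follows from $(l,l)=\tau^2-2(H-\beta)$. Let
$\rho=\beta\Phi-\tau u-Hq$, so that $L=\rho+[u,q]$. By (\ref{table}),
\begin{equation}\label{Rl}
\R l+Hs=\rho+\tfrac12k,\qquad \R^\vee p=-[u,\Phi].
\end{equation}
Hence $\R l-\R^\vee p=L+\frac12k-Hs+[u,s]$, which gives $\cK$.

Since $(\R p,\R^\vee p)=\det\R\,(p,p)=0$, we have
\[
\cD=(\rho+\tfrac12k,\rho+\tfrac12k)+(\R^Tq,\R^Tq)
+2\bigl(q,\R^\vee(l+Hp)\bigr)-\tr(\R^T\R)\,(q,q).
\]
Here, again by (\ref{table}),
\begin{gather*}
(\R^Tq,\R^Tq)=(u,q)^2+k(\Phi,q)(1,q),\qquad
\tr(\R^T\R)=(u,u)+k(\Phi,1),\\
2\R^\vee(l+Hp)=-k[1,u]-k\tau[1,\Phi]-2\beta[u,\Phi].
\end{gather*}
Comparing with
$(L,L)=(\rho,\rho)+2\beta(\Phi,[u,q])+(u,q)^2-(u,u)(q,q)$, we obtain
\begin{equation}\label{DW}
\cD=(L,L)+k\,(1,W),\qquad
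W=\rho-[u,q]+(\Phi,q)\,q-(q,q)\,\Phi-\tau[\Phi,q].
\end{equation}
On the other hand, $(N,N)=\beta^2k^2(L,L)-\frac12\beta k^3(L,\eta^2)$. It
remains to show that
\[
(L,\eta^2)=-2\beta\,(1,W)\qquad\text{when}\qquad 2\beta=(q,q)-\tau^2 .
\]
This is a polynomial identity, so we may assume
$\epsilon=q^{(2)}\neq0$. Write $\eta=2\epsilon(\mu-\mu_0)$. Then
\begin{equation}\label{qexp}
q=-\frac{\beta}{2\epsilon}+\tau(\mu-\mu_0)+\epsilon(\mu-\mu_0)^2 .
\end{equation}
The part $-\tau u-Hq-[u,q]$ of $W$ contributes
$q^{(1)}-\tau=-2\epsilon\mu_0$ to $W^{(2)}$. Expanding $\Phi$ in powers
of $\mu-\mu_0$ shows that the other terms contribute
$-2\epsilon^2\Phi(\mu_0)$. Thus
$(1,W)=4\epsilon\bigl(\mu_0+\epsilon\Phi(\mu_0)\bigr)$, whereas
\[
(L,\eta^2)=-8\epsilon^2L(\mu_0)
=-8\beta\epsilon\bigl(\mu_0+\epsilon\Phi(\mu_0)\bigr).\qedhere
\]
\end{proof}

Let $\Sigma\subset M$ be a common level set of $A,C,\tilde C,H,K,G$.
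Formulas (\ref{f}), (\ref{k}), (\ref{new}) and (\ref{pl}) define a
rational map
\[
\pi:\ (\bv J,\bv x,\bv y)\mapsto(\bv p,\bv l,\bv s),
\]
whose only denominator is $k$.

\begin{prop}\label{map}
For any $\lambda$ and any $\Sigma$, the map $\pi$ takes the flow of the
two-field gyrostat on $\Sigma\cap\{k\ne0\}$ to the flow {\rm(\ref{Cl})}
with the matrix {\rm(\ref{Rmat})} and the same time. Its image lies in
the level set $\mathcal S\subset\mathcal M$ given by
\begin{equation}\label{level}
\begin{gathered}
\bv p^2=0,\qquad(\bv p,\bv l)=1,\qquad\bv s^2=\lambda^2,\\
\cH=-H,\qquad 4\cK=K-4\lambda^2H,\qquad 2\cG=H(2\lambda^2H-K).
\end{gathered}
\end{equation}
\end{prop}

\begin{proof}
The first five relations follow from (\ref{pl}),
Proposition~\ref{vars} and Lemma~\ref{ints}. The polynomial $N=Cb^2$ has
zero discriminant. So $\cD\circ\pi=0$ where $\beta\ne0$, and by
continuity in $M$ wherever $k\neq0$. This is the sixth relation.

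In polynomial form, (\ref{Cl}) reads
\[
p'=[p,l],\qquad l'=-[p,\R^Tq],\qquad s'=[s,\Phi].
\]
The last equation is in (\ref{dyn}). For any quadratic $V$,
\begin{equation}\label{pV}
[p,V]=\frac{V(f)}k\,\delta+\frac{V_\nu(f)}{2k}\,\delta^2 .
\end{equation}
As $\delta'=-k$ and $k'=\tau k$, this gives the first equation. In the
second, both sides vanish at $\delta=0$. Their coefficients of $\delta$
are $\tau'-H+\beta$ and $-(\Phi,q)$, which agree by (\ref{dyn}). Hence
$l'=-[p,\R^Tq]+\theta p$ for some function $\theta$. Then
$\cH'=\theta\,(p,l)=\theta$. But $\cH=-H$ is constant, so $\theta=0$.
\end{proof}

\subsection{The inverse mapping}

The gyrostat and the map $\pi$ are invariant under the reflection
\[
\iota:\ (J_1,J_2,x_3,y_3)\mapsto-(J_1,J_2,x_3,y_3).
\]
Define open subsets $\Sigma^\circ\subset\Sigma$ and
$\mathcal S^\circ\subset\mathcal S$ by
\[
\Sigma^\circ:\ \ k\beta_1\ne0,\ \ (\lambda,\xi_2)\ne(0,0);\qquad\quad
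\mathcal S^\circ:\ \ \deg p=2,\ \ \beta\ne0,\ \ [N,s]\ne\lambda N .
\]

\begin{prop}\label{inv}
If $C\ne0$, then for all $\lambda$ and all values of the integrals,
$\pi$ induces a bijection of $\Sigma^\circ/\iota$ onto
$\mathcal S^\circ$. Its inverse is given by
{\rm(\ref{ab})--(\ref{back})} below. Thus every solution of
{\rm(\ref{Cl})} through a point of $\mathcal S^\circ$ comes from a
solution of the gyrostat, unique up to $\iota$.
\end{prop}

\begin{proof}
For a point of $\mathcal S$ with $\deg p=2$, consider the equations
\begin{equation}\label{ab}
Cb^2=N,\qquad s_\mu a-2sa_\mu=\lambda a,\qquad a_\mu b-b_\mu a=k
\end{equation}
for polynomials $a,b$ of degree at most one. Suppose that $\beta\ne0$ and
$s\ne0$. By Lemma~\ref{ints}, $(N,N)=0$, so the first equation
determines $b$ up to sign. The operator $a\mapsto s_\mu a-2sa_\mu$ is
nonzero, traceless, and has eigenvalues $\pm\lambda$. So the second
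equation determines $a$ up to a factor. Since
\[
[N,s]-\lambda N=Cb\,(s_\mu b-2sb_\mu-\lambda b),
\]
the third equation can be met exactly when $[N,s]\ne\lambda N$. Note that
this inequality itself forces $s\ne0$.

At a point of $\Sigma^\circ$ we have $s\ne0$, and the polynomials
(\ref{five}) satisfy (\ref{ab}), by (\ref{KC}), (\ref{hat}) and
(\ref{k}). Hence $\pi(\Sigma^\circ)\subset\mathcal S^\circ$.

Conversely, at a point of $\mathcal S^\circ$ system (\ref{ab}) has
exactly two solutions $\pm Y$, $Y=(a,b)^T$. Choose one. Define matrices
$S,\Gamma$ by
\[
\widehat S=s,\quad \tr S=0,\qquad \widehat\Gamma=\Phi,\quad\tr\Gamma=\tau .
\]
Put $T=\Gamma-S$ and define $\Lambda$ by (\ref{Ldef}). By (\ref{hat})
and (\ref{ab}), the first row of $S$ is $(\lambda/2,0)$. Now define a
point of $M$ by
\begin{equation}\label{back}
\begin{gathered}
z_1=-a_\mu,\qquad \beta_1=\beta,\qquad
\binom{-\gamma_1}{\beta z_2/2}=TY_\mu,\qquad
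\omega=\frac{2\Lambda_{22}}{\beta},\qquad
\alpha_1=\frac{C-\gamma_1^2}{\beta},\\
\alpha_2=\tfrac12z_2^2+2S_{21},\qquad \gamma_2=b_\mu+mz_2,\qquad
\beta_2=2H-z_1z_2-2mJ_3-\beta .
\end{gathered}
\end{equation}
The proof of Proposition~\ref{vars} shows that any preimage in $\Sigma$
must be given by these formulas. Replacing $Y$ by $-Y$ acts as $\iota$.
We have to show that (\ref{back}) is indeed a preimage.

Define $(c,d)^T=\frac12\omega Y-\Gamma Y$ and $v=u-\frac12z_2a$, and let
$-\frac12\beta\tilde a$ be the second entry of $TY$. Then (\ref{T})
holds by construction. The equation $N=Cb^2$ gives (\ref{kL}), and hence
(\ref{Lam}). The first row of (\ref{Ldef}) now gives (\ref{I}). Its
second row gives the formula for $d$ in (\ref{ud}), and then (\ref{T})
gives (\ref{II}). Finally, $\cH=-H$ means $\det T=-\beta/2$, which gives
(\ref{k2}) and so (\ref{III}).

By (\ref{back}) and (\ref{T}), the polynomials $a,\tilde a,b,c,v$ just
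constructed differ from the polynomials (\ref{five}) of the point
(\ref{back}) only by constants $\Delta a,\dots,\Delta v$. These constants
satisfy (\ref{I})--(\ref{III}) identically in $\mu$. Therefore
$\Delta c=m\,\Delta a$, $\Delta\tilde a=0$ and
\[
\begin{pmatrix}m\beta_1&\alpha_1&2\gamma_1\\
\alpha_2&-2J_3&2z_2\\ b_\mu&z_1&0\end{pmatrix}
\begin{pmatrix}\Delta a\\ \Delta b\\ \Delta v\end{pmatrix}=0 .
\]
The determinant equals $-4k_*$, where $k_*$ is $-z_1b-b_\mu a$ computed
from (\ref{five}). The last row says that $k_*=k\ne0$. So all the
differences vanish.

The point (\ref{back}) thus has the prescribed $C$, $H$, $u$, $X$, $Y$.
It has the prescribed $P=u^2+X\wedge Y=u^2+R(\mu,f)$, hence the
prescribed $\vk,G,D$. By (\ref{nabla}) it has the prescribed $\Gamma$,
hence $\tau$. So $\pi$ sends it to the given point. Then (\ref{level})
fixes $K$, and therefore $A=\vk+K/4$ and $\tilde C=(A^2-4D)/C$. The point
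lies in $\Sigma^\circ$.
\end{proof}

\begin{prop}\label{dense}
For every $\lambda$ and generic values of $A,C,\tilde C,H,K,G$, the sets
$\Sigma^\circ$ and $\mathcal S^\circ$ are dense in $\Sigma$ and
$\mathcal S$. So $\pi:\Sigma/\iota\to\mathcal S$ is birational.
\end{prop}

\begin{proof}
For $\Sigma$ this holds because the inequalities define a dense open
subset of $M$. Let $\mathcal T$ be the variety of all
$(H,\vk,G,D;\,p,l,s)$ with
\[
(p,p)=0,\qquad(p,l)=1,\qquad(s,s)=\lambda^2,\qquad\cH=-H,\qquad\cD=0 .
\]
The sets $\mathcal S$ are the fibres of $(H,\vk,G,D,\cK)$ on
$\mathcal T$. The sets $\mathcal S^\circ$ form a nonempty open subset of
$\mathcal T$. It suffices to prove that $\mathcal T$ is irreducible.

If $\deg p<2$, then $p$ is a nonzero constant and $l^{(2)}\ne0$. So
$p'=pl_\nu$ has degree one, and the flow leaves this subset at once.
Hence the part $\deg p=2$ is dense in $\mathcal T$.

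On that part use the coordinates $H,f,k,\tau,q,s$, with $k\ne0$ and $s$
on the irreducible quadric $(s,s)=\lambda^2$. The constants $\vk,G,D$ are
recovered from $R(\mu,f)=k(q+s)$, and $\beta$ from $\cH=-H$. By
(\ref{DW}) the only remaining equation is
\[
(L,L)+k\,(1,W)=0 ,
\]
and its two coefficients do not depend on $k$. It defines an irreducible
variety unless both coefficients vanish on a common hypersurface. The
proof of Lemma~\ref{ints} shows that $(1,W)$ is a nonzero function
independent of $H$ and $f$. So $(L,L)$ would vanish on such a
hypersurface for all $H$ and $f$. Its coefficients of $f^2$ and $H^2$ are
$(q^{(2)})^2$ and $(q^{(1)}-\tau)^2$. They vanish together only in
codimension two, so there is no such hypersurface.
\end{proof}

\subsection{The commuting flows}

\begin{prop}\label{flows}
Wherever $k\ne0$, the map $\pi$ takes the Hamiltonian vector fields of
$H,K,G$ to
\[
\p_H\mapsto\p_\cH,\qquad \p_K\mapsto-8\,\p_\cK,\qquad
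\p_G\mapsto\tfrac12\p_\cG+H\p_\cK+\vk\,\p_\cH .
\]
Here the fields on $\mathcal M$ are computed with constant $\R$.
\end{prop}

\begin{proof}
We first compare the derivatives of $f$. On $\mathcal M$, formula
(\ref{pV}) gives $\p_{\mathcal I}f=k\,(p,\p\mathcal I/\p l)$ for any
function $\mathcal I$. With (\ref{Rl}) this yields
\[
\p_\cK f=k(\Phi,s),\qquad \tfrac12\p_\cD f=k(\Phi,L+\tfrac12k).
\]
On $M$, evaluate $a,\tilde a,b,c,d,v$ at $\mu=0$, so that $f=2v+z_2a$.
The brackets give
\begin{gather*}
\p_Iv=cI_{z_1}-bI_{z_2},\qquad
\p_Ia=-2(cI_{\beta_2}+bI_{\alpha_2}+vI_{\gamma_2}),\\
\p_Iz_2=z_2I_{J_3}-2J_3I_{z_1}+\beta_1I_{\gamma_1}-2\gamma_1I_{\alpha_1}
+\alpha_2I_{\gamma_2}-2\gamma_2I_{\beta_2},
\end{gather*}
where the subscripts of $I$ denote partial derivatives. For $I=K$ we get
\[
\p_Kf=4\xi_2(z_1c+c_\mu a)+8\lambda\Bigl(c_\mu b-b_\mu c+z_1z_2v
+a\bigl(J_3b_\mu+\tfrac12\alpha_2z_1-\tfrac12\beta z_2\bigr)\Bigr).
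\]
On the other hand,
\begin{align*}
-8k(\Phi,s)&=-16k\tr S\Gamma=16\,(SX_\mu\wedge Y+Y_\mu\wedge SX)\\
&=4\xi_2(z_1c+c_\mu a)+8\lambda\,(c_\mu b-b_\mu c+z_1d+d_\mu a).
\end{align*}
The two expressions agree, because $d=z_2v+\frac14z_2^2a$ and, by
(\ref{T}), $d_\mu=J_3b_\mu-\frac14\xi_2z_1-\frac12\beta z_2$.

Write $G=a\tilde a+2mn+V$, where $n=(\bv J,\bv x\times\bv y)$ and $V$ is
the last term in the definition of $G$. Then
\begin{gather*}
\p_af=C\gamma_2-A\gamma_1,\qquad
\p_{\tilde a}f=A\gamma_2-\tilde C\gamma_1-2z_2n,\qquad \p_mf=z_2a,\\
\p_nf=\tfrac12z_2(Aa-C\tilde a),\qquad
\p_Vf=z_2(Cb-Ac)+a(\tilde C\gamma_1-A\gamma_2).
\end{gather*}
Summing and using (\ref{k2}), we obtain
$\p_Gf=Ak+C(b_\mu\tilde a+z_2b)$.

Now restore the dependence on $\mu$; the combination
$b_\mu\tilde a+z_2b$ is independent of it. By (\ref{qexp}),
$(q,\eta^2)=-2\beta(q,1)$. At the root of $b$, formulas (\ref{hat}) and
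(\ref{T}) give $2qb_\mu=\beta\tilde a$, so that
$(q,b^2)=-\beta(b_\mu\tilde a+z_2b)$. Since
$\beta kL=\frac14k^2\eta^2-Cb^2$ and $\Phi=q+s$, it follows from
(\ref{KC}) that
\[
k(\Phi,L+\tfrac12k)=C(b_\mu\tilde a+z_2b)+\tfrac14Kk .
\]
Thus $\p_Gf=\frac12\p_\cD f+\vk k$, as claimed.

Let $\mathcal E$ be the difference of the two vector fields being
compared, applied to functions of $p,l,s$. It commutes with the prime. It
annihilates $\R$, the Casimir functions, $\cH$ and $f$, and hence also
$k,\tau,\tau',\Phi,u$. At all points (\ref{pl}), equations (\ref{Cl})
imply
\begin{equation}\label{schw}
\tau'-\tfrac12\tau^2=-\cH-\tfrac12(s,s)-\tfrac32(\Phi,\Phi)+2(\Phi,s)
\end{equation}
and $(\Phi,s)'=-(u,s)-\tau(\Phi,s)$. Therefore $\mathcal Es$ is
orthogonal to $\Phi$, $u$ and $s$. By the proof of
Proposition~\ref{dense}, $H,f,q,s$ take generic values on the image of
$M$, so these three vectors are generically independent. Hence
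$\mathcal Es=0$, and then $\mathcal E\cH=0$ gives $\mathcal E\beta=0$. So
$\mathcal E=0$ on a dense set, and by continuity wherever $k\ne0$.
\end{proof}

Inserting $\p_Kf=-8k(\Phi,s)$ in (\ref{schw}) gives the following.

\begin{prop}
Along the flows of $H$ and $K$, the polynomial {\rm(\ref{f})} satisfies,
wherever $f'\neq0$, the Krichever--Novikov equation {\rm\cite{KN}}
\[
-\frac14\,\p_Kf=f'''-\frac{3}{2f'}\Bigl(f''^{\,2}-r(f)\Bigr)
+\Bigl(\frac{\lambda^2}2-H\Bigr)f',
\]
where $r(f)=(Hf-G)^2-(\vk-f)(4D-f^2)$.
\end{prop}

\begin{rem}
By (\ref{dyn}), a simple root $g$ of $s$ obeys $f'g'=R(g,f)$. This
relation has the form of V.~Adler's B\"acklund transformation for the
Krichever--Novikov equation \cite{adl}.
\end{rem}

\section{Lax representation}

Write $\underline{\bv V}=\sum V_j\sigma_j$, where $\sigma_j$ are the
Pauli matrices. Put $\mathsf Q=\sum_j\sigma_j\otimes\underline{\R\bv e_j}$
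and
\[
\mathscr L(\zeta)=\bigl((\underline{\bv l}+\zeta\underline{\bv p})\otimes1
+1\otimes\underline{\bv q}\bigr)(\zeta-\mathsf Q),\qquad
\mathscr A(\zeta)=\tfrac i2\,(\underline{\bv p}\otimes1)(\zeta-\mathsf Q).
\]
In the equation $\dot{\mathscr L}=[\mathscr L,\mathscr A]$, cancel the
right factor $\zeta-\mathsf Q$ and use
$\underline{\bv U}\,\underline{\bv V}=(\bv U,\bv V)
+i\,\underline{\bv U\times\bv V}$. The terms linear in $\zeta$ give
$\dot{\bv p}=\bv p\times\bv l$, and the constant terms give (\ref{lq}).
So this Lax equation is equivalent to (\ref{Cl}). By
Proposition~\ref{map}, composition with $\pi$ makes it a Lax
representation of the two-field gyrostat.

\section{The gyrostat in one field}

Let $\bv y=0$, $\bv x^2\ne0$ and $B=(\bv J,\bv x)\ne0$. Then $D=0$,
$G=B^2$, $a=B-\mu z_1$ and $f=Bz_2$. Kowalevski's biquadratic polynomial
reappears as
\[
-\frac{4z_1^2}{B^2}\,R\Bigl(\frac B{z_1},Bz_2\Bigr)
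=z_1^2z_2^2-4Hz_1z_2+4B(z_1+z_2)+K-4A .
\]
The reflection $\iota$ changes the sign of $B$. So for fixed $B$ the map
$\pi$ is injective on $\Sigma^\circ\cap\{\bv y=0\}$.

The spin can now be eliminated. We have $b=\mu b_\mu$, $k=-Bb_\mu$ and
$ma-c=m\tilde a-b$, and (\ref{T}) gives
\[
q=\frac{k\mu^2}{B^2}+\frac{\tau\mu\tilde a}{B}-\frac{\beta\tilde a^2}{2k}
=\mathbf O\tilde l,\qquad \tilde l=l+Hp,\qquad
(\mathbf OV)(\mu)=\frac{\mu^2}{B^2}\,V\Bigl(\frac{B^2}\mu\Bigr).
\]
Hence
\[
\dot{\bv p}=\bv p\times\tilde{\bv l},\qquad
\dot{\tilde{\bv l}}=\bv p\times\mathbf E\,\tilde{\bv l},\qquad
\mathbf E=H-\R^T\mathbf O .
\]
Evaluation on $1,\nu,\nu^2$ shows that $\mathbf E$ is symmetric and
$\det\mathbf E=B^2$. If its eigenvalues are distinct, diagonalize it and
choose $j_1,j_2,j_3$ with $E_1=-j_2j_3/j_1$ and cyclically. The vectors
$\bv p$ and $\bv n=(\tilde l_1/j_1,\tilde l_2/j_2,\tilde l_3/j_3)$ then
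obey the Euler equations on $so(3)\oplus so(3)$ with the Hamiltonian
$\sum j_ip_in_i$. This is a Schottky--Manakov flow, and such flows are
linearly equivalent to Clebsch flows \cite{bob}. So in one field the
construction leads back to the classical system, although by a map
different from that of \cite{KT}.

\section{Conclusion}

The correspondence between the Kowalevski and Clebsch problems extends to
three degrees of freedom. The second field is accounted for by coupling
the Clebsch top to a spin of length $\lambda$. Both directions are
explicit, and the top in two fields is included as the case $\lambda=0$.

As in \cite{HH,KT}, the map is complex and the matrix of the new system
depends on the integrals. It identifies flows level by level, and we do
not claim that it is canonical. For real fields, $C=0$ means
$|\bv x|=|\bv y|$ and $\bv x\perp\bv y$. In this symmetric case
Propositions~\ref{map} and \ref{flows} still hold, but the inversion in
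Proposition~\ref{inv} does not apply.

\begin{thebibliography}{99}

\bibitem{kow} S. Kowalevski, Sur le probl\`eme de la rotation d'un corps
solide autour d'un point fixe, {\it Acta Math.} {\bf 12} (1889) 177.

\bibitem{yeh} H.M. Yehia, New integrable cases in the dynamics of rigid
bodies, {\it Mech. Res. Commun.} {\bf 13} (1986) 169.

\bibitem{kom} I.V. Komarov, A generalization of the Kovalevskaya top,
{\it Phys. Lett. A} {\bf 123} (1987) 14.

\bibitem{bog} O.I. Bogoyavlensky, Euler equations on finite-dimensional
Lie algebras arising in physical problems, {\it Commun. Math. Phys.}
{\bf 95} (1984) 307.

\bibitem{RS} A.G. Reyman, M.A. Semenov-Tian-Shansky, Lax representation
with a spectral parameter for the Kowalewski top and its generalizations,
{\it Lett. Math. Phys.} {\bf 14} (1987) 55.

\bibitem{brs} A.I. Bobenko, A.G. Reyman, M.A. Semenov-Tian-Shansky, The
Kowalewski top 99 years later, {\it Commun. Math. Phys.} {\bf 122} (1989)
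321.

\bibitem{khar} M.P. Kharlamov, Bifurcation diagrams and critical
subsystems of the Kowalevski gyrostat in two constant fields,
{\it Hiroshima Math. J.} {\bf 39} (2009) 327.

\bibitem{HH} L. Haine, E. Horozov, A Lax pair for Kowalevski's top,
{\it Physica D} {\bf 29} (1987) 173.

\bibitem{avm} M. Adler, P. van Moerbeke, The Kowalewski and
H\'enon--Heiles motions as Manakov geodesic flows on $SO(4)$,
{\it Commun. Math. Phys.} {\bf 113} (1988) 659.

\bibitem{kk} I.V. Komarov, V.B. Kuznetsov, Kowalewski's top on the Lie
algebras $o(4)$, $e(3)$ and $o(3,1)$, {\it J. Phys. A} {\bf 23} (1990)
841.

\bibitem{KT} I.V. Komarov, A.V. Tsiganov, On integration of the
Kowalevski gyrostat and the Clebsch problems, {\it Regul. Chaotic Dyn.}
{\bf 9} (2004) 169; arXiv:nlin/0412041.

\bibitem{KT2} I.V. Komarov, A.V. Tsiganov, On a trajectory isomorphism of
the Kowalevski gyrostat and the Clebsch problem, {\it J. Phys. A}
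{\bf 38} (2005).

\bibitem{MS} V.G. Marikhin, V.V. Sokolov, Separation of variables on a
non-hyperelliptic curve, arXiv:nlin/0412065.

\bibitem{FMS} Yu. Fedorov, F. Magri, T. Skrypnyk, A new approach to
separation of variables for the Clebsch integrable system, I, II,
arXiv:2102.03445, arXiv:2102.03599.

\bibitem{FGN} Yu.N. Fedorov, L.C. Garc\'{\i}a-Naranjo, J.C. Naranjo, A
shortcut to the Kovalevskaya curve, arXiv:1606.08331.

\bibitem{RS86} A.G. Reyman, M.A. Semenov-Tian-Shansky, Lie algebras and
Lax equations with spectral parameter on an elliptic curve,
{\it Zap. Nauchn. Sem. LOMI} {\bf 150} (1986) 104.

\bibitem{skr} T. Skrypnyk, Spin generalizations of Clebsch and Neumann
integrable systems, {\it J. Phys. A} {\bf 36} (2003).

\bibitem{KN} I.M. Krichever, S.P. Novikov, Holomorphic bundles over
algebraic curves and nonlinear equations, {\it Uspekhi Mat. Nauk}
{\bf 35}:6 (1980) 47.

\bibitem{adl} V.E. Adler, B\"acklund transformation for the
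Krichever--Novikov equation, arXiv:solv-int/9707015.

\bibitem{bob} A.I. Bobenko, Euler equations on the algebras $e(3)$ and
$so(4)$. Isomorphisms of integrable cases, {\it Funkts. Anal. Prilozh.}
{\bf 20}:1 (1986) 64.

\end{thebibliography}

\end{document}
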